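# Modulation spaces of tensor products: all tensor norms and all Lebesgue exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feichtinger, Pilipović and Prangoski identified the modulation spaces associated with projective and injective tensor products of two amalgam spaces, under restrictions on the exponents and on the first factor. We remove these restrictions: the first factor may be any translation-modulation invariant Banach space, and the tensor norm is arbitrary. We then describe the modulation spaces of $L^p\hat\otimes_\pi L^q$ and $L^p\hat\otimes_\varepsilon L^q$ for all $p,q$. The first is an amalgam space exactly when $p\le\min(q,q')$ or $q=2$. It fails to be isomorphic to a complemented subspace of a Banach lattice exactly when $1<q<2$ and $p>q$.

## 1. Introduction

A *TMIB space* on $\mathbb R^d$ is a Banach space $E$ with continuous dense inclusions $\mathcal S\subset E\subset\mathcal S'$, on which the translations $T_x$ and modulations $M_\xi$ act with polynomially bounded norms. For a TMIB space $X$ on $\mathbb R^{2d}$ and $0\ne g\in\mathcal S(\mathbb R^d)$, the modulation space introduced in [DPPV] is
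$$\mathcal M[X]=\{f\in\mathcal S'(\mathbb R^d):V_gf\in X\},\qquad V_gf(x,\xi)=\int f(t)\overline{g(t-x)}e^{-2\pi it\xi}\,dt,$$
with norm $\|V_gf\|_X$.

**Conventions.** In the name of a space, an exponent $\infty$ means that we take the closure of the test functions or finite sequences. Thus $L^\infty$ means $C_0$, $\ell^\infty$ means $c_0$, and $W(E,L^\infty_\eta)$ is the space written $W(E,L^\infty_{\eta,0})$ in [FPP]. Weights are polynomially moderate. Equalities of spaces include equivalence of norms. For a test function $\gamma$ and $k\in\mathbb Z^d$, put $\gamma_k=T_k\gamma$.

Fix $0\le\psi\in\mathcal D$ supported in $[-0.1,0.1]^d$ with $\int\psi=1$, and set
$$g=1_{[-1/2,1/2]^d}*\psi,\qquad \phi=g*\psi .$$

### Previous results

The main theorems of [FPP] (Theorems 4.2 and 5.1) are the following. Let $E,F$ be TMIB spaces, and assume that translations are isometric on $F$. Then
$$\mathcal M[W(F,L^{p_1}_{\eta_1})\hat\otimes_\pi\mathcal FW(E,L^{p_2}_{\eta_2})]=W(E,L^1_{\eta_1\eta_2})\quad\text{if }\tfrac1{p_1}+\tfrac1{p_2}\ge1,\tag{1.1}$$
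$$\mathcal M[W(F,L^{p_1}_{\eta_1})\hat\otimes_\varepsilon\mathcal FW(E,L^{p_2}_{\eta_2})]=W(E,L^\infty_{\eta_1\eta_2})\quad\text{if }\tfrac1{p_1}+\tfrac1{p_2}\le1.\tag{1.2}$$
They imply $\mathcal M[L^p\hat\otimes_\pi L^q]=W(\mathcal FL^q,L^1)$ for $1\le p\le q\le2$, and a dual statement for $\varepsilon$.

Debrouwere and Prangoski [DP] later characterised every $\mathcal M[X]$ by Gabor coefficients, using a sequence space defined through the norm of $X$. They computed that space for some tensor products, recovering for instance the case $L^2\hat\otimes_\pi L^2$. They also showed that Gabor expansions need not converge unconditionally for non-solid $X$, and proposed improving the results of [FPP]. I know of no stronger identifications than those in these two papers.

### Arbitrary first factors and tensor norms

By a *tensor norm* we mean a uniform crossnorm $\alpha$ on pairs of Banach spaces: $\varepsilon\le\alpha\le\pi$ and $\|S\otimes T\|\le\|S\|\|T\|$.

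Call a Banach sequence space $Z$ on $\mathbb Z^d$ *admissible* if the unit vectors $e_k$ form a 1-unconditional basis and the shifts have polynomially bounded norms. The amalgam space $W(E,Z)$ consists of the distributions $f$ with $(\|\phi_kf\|_E)_k\in Z$. In particular $W(E,\ell^p_\eta)=W(E,L^p_\eta)$.

For a TMIB space $A$, let $A^\flat$ be the completion of the finite sequences under $\|\sum c_k\psi_k\|_A$. This is a discrete space of the kind studied in [DP]. Let $\Delta_\alpha(A^\flat,Z)$ be the completion of the finite sequences under
$$t\mapsto\alpha\Big(\sum_kt_k\,e_k\otimes e_k;\,A^\flat,Z\Big).$$

**Theorem 1.** For all TMIB spaces $A,E$, every admissible $Z$ and every tensor norm $\alpha$, the space $\Delta_\alpha(A^\flat,Z)$ is admissible and
$$\mathcal M[A\hat\otimes_\alpha\mathcal FW(E,Z)]=W\big(E,\Delta_\alpha(A^\flat,Z)\big).$$

**Corollary 2.** Let $E,F$ be arbitrary TMIB spaces, $p_1,p_2\in[1,\infty]$ and $w_F(x)=\|T_x\psi\|_F$. For $\alpha\in\{\pi,\varepsilon\}$,
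$$\mathcal M[W(F,L^{p_1}_{\eta_1})\hat\otimes_\alpha\mathcal FW(E,L^{p_2}_{\eta_2})]=W(E,L^{r_\alpha}_{w_F\eta_1\eta_2}),$$
where
$$\frac1{r_\pi}=\min\Big(1,\frac1{p_1}+\frac1{p_2}\Big),\qquad \frac1{r_\varepsilon}=\max\Big(0,\frac1{p_1}+\frac1{p_2}-1\Big).$$
Consequently, the identity in (1.1) or (1.2) holds if and only if its condition on the exponents holds and $w_F\asymp1$.

### All pairs of Lebesgue spaces

Theorem 1 does not settle the case of a second factor $L^q$ with $q\neq2$. Write $\mathcal M^\alpha_{p,q}=\mathcal M[L^p\hat\otimes_\alpha L^q]$. We treat $\mathcal M^\pi_{p,q}$ together with $\mathcal M^\varepsilon_{p',q'}$.

We use matrices $a=(a_{kj})_{k,j\in\mathbb Z^d}$, with row index $k$ and column index $j$. In a mixed norm such as $\ell^t_j\ell^s_k$, the right-hand norm is taken first. A norm on finite matrices *describes* a space $\mathcal X$ if $\mathcal X$ consists of those $f\in\mathcal S'$ for which $(V_\phi f(k,j/2))_{k,j}$ lies in the completion, with equivalence of norms. Put $c\cdot a=(c_ka_{kj})$ and
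$$\|a\|_{G_q}=\Big\|\Big(\big\|\textstyle\sum_ka_{kj}e^{-2\pi ik\xi}\big\|_{L^q(\mathbb T^d)}\Big)_j\Big\|_{\ell^q},\qquad N(a)=\sup_{\|c\|_p\le1}\|c\cdot a\|_{G_{q'}}.$$
Let $N^*$ be the dual norm of $N$ for the pairing $\langle a,b\rangle=\sum a_{kj}b_{kj}$.

**Theorem 3.** For all $p,q\in[1,\infty]$, the norm $N$ describes $\mathcal M^\varepsilon_{p',q'}$ and $N^*$ describes $\mathcal M^\pi_{p,q}$. Moreover:

**(I)** If $p\le\min(q,q')$, then $\mathcal M^\pi_{p,q}=W(\mathcal FL^q,L^1)$ and $\mathcal M^\varepsilon_{p',q'}=W(\mathcal FL^{q'},L^\infty)$.

**(II)** If $q=1$, then $\mathcal M^\pi_{p,1}=M^{p,1}$ and $\mathcal M^\varepsilon_{p',\infty}=M^{p',\infty}$.

**(III)** If $p,q\ge2$, the two spaces are complex interpolation spaces:
$$\mathcal M^\pi_{p,q}=\big[M^{2/p',\,q/p'},\,W(\mathcal FL^\infty,L^1)\big]_{1/p},$$
$$\mathcal M^\varepsilon_{p',q'}=\big[M^{(2/p')',\,(q/p')'},\,W(\mathcal FL^1,L^\infty)\big]_{1/p}.$$
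For $p=\infty$ these mean $M^{2,q}$ and $M^{2,q'}$.

**(IV)** Let $q'<p<2$ and $1/r=1/p+1/q$. Call a matrix *thin* if each column has at most one nonzero entry. Then $\mathcal M^\pi_{p,q}$ and $\mathcal M^\varepsilon_{p',q'}$ are described, respectively, by
$$\inf\Big\{\sum_n\|a^n\|_{\ell^r_k\ell^q_j}:a=\sum_na^n,\ a^n\text{ thin}\Big\}\quad\text{and}\quad \sup_{(J_k)}\Big(\sum_k\Big(\sum_{j\in J_k}|a_{kj}|^{q'}\Big)^{r'/q'}\Big)^{1/r'}.$$
The supremum is over families of pairwise disjoint sets $J_k\subset\mathbb Z^d$.

Cases (I) and (II) are in [FPP] or follow readily from its results. The new cases are (III) and (IV). For example, $\mathcal M[C_0\hat\otimes_\pi C_0]=M^{2,\infty}$ and $\mathcal M[L^1\hat\otimes_\varepsilon L^1]=M^{2,1}$.

The only pairs outside (I)–(IV) are
$$1<q<2,\qquad p>q.\tag{V}$$
The next theorem shows that in this region $N$ cannot be replaced by any lattice norm.

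**Theorem 4.** Let $\mathcal X$ be $\mathcal M^\pi_{p,q}$ or $\mathcal M^\varepsilon_{p',q'}$.

**(a)** $\mathcal X=W(E,Z)$ for some TMIB space $E$ and some admissible $Z$ if and only if $p\le\min(q,q')$ or $q=2$.

**(b)** $\mathcal X$ is isomorphic to a complemented subspace of a Banach lattice if and only if $(p,q)$ is not in (V).

In region (V), therefore, $\mathcal X$ has no unconditional basis. Since $\mathcal M[X]$ is always isomorphic to a complemented subspace of $X$, the space $\mathcal X$ is then not even isomorphic to a modulation space defined by a solid $X$.

Section 7 answers the closing question of [FPP]: every TMIB space is of the form $\mathcal M[X]$.

## 2. Preliminaries

The function $\phi$ is nonnegative, is supported in $[-0.7,0.7]^d$ and equals $1$ on $[-0.3,0.3]^d$. It satisfies
$$\sum_k\phi_k=1,\qquad \phi_l\psi_k=\delta_{kl}\psi_k,\qquad \hat\phi(n)=\delta_{n0}\quad(n\in\mathbb Z^d).$$
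Fix $h\in\mathcal D((-1,1)^d)$ with $h=1$ on $[-0.8,0.8]^d$. Both $h$ and $\psi*h$ equal $1$ on $\operatorname{supp}\phi$.

We use three standard facts.

**(P1)** In a TMIB space, $\mathcal D$ is dense. For $\chi\in\mathcal D$, multiplication by $T_x\chi$ is bounded uniformly in $x$. Multiplication by a smooth function $m$, periodic under a fixed lattice, has norm $\lesssim\|m\|_{C^n}$ for some fixed $n$. The multiplier bounds follow by writing the multiplier as a Fourier integral or series of modulations.

**(P2)** [DPPV, Section 4, in particular Proposition 4.4] If $X$ is a TMIB space on $\mathbb R^{2d}$, then $\mathcal M[X]$ is a TMIB space, independent of the window. The adjoint transform $V_h^*:X\to\mathcal M[X]$ is bounded.

**(P3)** If two Banach spaces are continuously embedded in $\mathcal D'$, contain $\mathcal D$ densely and have equivalent norms on $\mathcal D$, then they coincide.

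Let $Z$ be admissible. Let $\chi\in\mathcal D$, and let $b_k\in E$ be supported in $k+[-1,1]^d$. Bounded overlap, (P1) and the boundedness of shifts give
$$\big\|(\|\chi_kf\|_E)_k\big\|_Z\lesssim\|f\|_{W(E,Z)},\qquad \Big\|\sum_kb_k\Big\|_{W(E,Z)}\lesssim\big\|(\|b_k\|_E)_k\big\|_Z.\tag{2.1}$$

As in [FPP, Lemma 3.2], the Banach space $W(E,Z)$ is a TMIB space. Indeed, $\|e_k\|_Z^{\pm1}$ grows at most polynomially, which gives $\mathcal S\subset W(E,Z)\subset\mathcal S'$. The bounds for translations and modulations are inherited from $E$ and $Z$. Finally, by (2.1), $\sum_{|k|\le n}\phi_kf\to f$, and each $\phi_kf$ is a limit of functions $h_k\varphi$ with $\varphi\in\mathcal S$.

**Lemma 5.** If $A,B$ are TMIB spaces and $\alpha$ is a tensor norm, then $A\hat\otimes_\alpha B$ is a TMIB space.

*Proof.* For $\alpha=\varepsilon$ this is [DPPV, Theorem 3.6]. The natural maps
$$\mathcal S(\mathbb R^{2d})=\mathcal S\hat\otimes_\pi\mathcal S\to A\hat\otimes_\alpha B\to A\hat\otimes_\varepsilon B$$
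are continuous, and the first has dense range. The bounds for translations and modulations follow from $\|S\otimes T\|\le\|S\|\|T\|$. It remains to show that the second map is injective.

We follow [FPP, Lemma 2.3]. By [DPPV, Corollary 3.3], there are continuous operators $A\to\mathcal S$ converging strongly to the identity of $A$. Hermite partial sums converge uniformly on bounded subsets of $\mathcal S$. Composing, we obtain a sequence of finite rank operators $P_m\to I$ strongly on $A$, and likewise $Q_m\to I$ on $B$.

These sequences are uniformly bounded, so $P_m\otimes Q_m\to I$ strongly on $A\hat\otimes_\alpha B$. Each $P_m\otimes Q_m$ factors through $A\hat\otimes_\varepsilon B$. This proves injectivity. ∎

## 3. Proof of Theorem 1 and Corollary 2

For $f\in\mathcal D$ define the finite sum
$$\mathbf u(f)=\sum_ke_k\otimes\phi_kf .$$

**Proposition 6.** For all TMIB spaces $A,B$ and every tensor norm $\alpha$,
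$$\|f\|_{\mathcal M[A\hat\otimes_\alpha\mathcal FB]}\asymp\alpha\big(\mathbf u(f);A^\flat,B\big),\qquad f\in\mathcal D.$$

*Proof.* The bound $\lesssim$ uses the synthesis argument of [FPP]. Since $V_h^*(a\otimes\hat b)=(a*h)\,b$, we have
$$f=V_h^*\Big(\sum_k\psi_k\otimes\widehat{\phi_kf}\Big).$$
The map $e_k\mapsto\psi_k$ is an isometry $A^\flat\to A$, so (P2) gives the bound.

For the converse, put $\Sigma a=(\int a\psi_k)_k$ for $a\in\mathcal D$. Then
$$\sum_k(\Sigma a)_k\psi_k=\int m_z\,T_za\,dz,\qquad m_z(x)=\sum_k\psi(x-k)\psi(x-z-k).$$
The functions $m_z$ are $\mathbb Z^d$-periodic, are uniformly bounded in every $C^n$, and vanish for $|z|_\infty>0.2$. By (P1), $\Sigma$ extends to a bounded operator $A\to A^\flat$.

Let $K(x,t)=f(t)g(t-x)\in\mathcal D(\mathbb R^{2d})$, so that $V_gf=(I\otimes\mathcal F)K$. Approximating $K$ in $\mathcal D(\mathbb R^{2d})$ by finite sums of products gives
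$$(\Sigma\otimes I)K=\sum_ke_k\otimes\int K(x,\cdot)\psi_k(x)\,dx=\mathbf u(f),$$
because $g*\psi=\phi$. Hence $\alpha(\mathbf u(f))\le\|\Sigma\|\,\|V_gf\|_{A\hat\otimes_\alpha\mathcal FB}$. ∎

**Proof of Theorem 1.** Write $\Delta=\Delta_\alpha(A^\flat,Z)$ and $B=W(E,Z)$. Applying diagonal operators to the factor $Z$ shows that $(e_k)$ is a 1-unconditional basis of $\Delta$. Applying the same shift to both factors shows that shifts are polynomially bounded on $\Delta$. So $\Delta$ is admissible.

Let $f\in\mathcal D$, $t_k=\|\phi_kf\|_E$ and $\mathbf t=\sum_kt_k\,e_k\otimes e_k$. By Proposition 6 and (P3), it suffices to prove
$$\alpha(\mathbf u(f);A^\flat,B)\asymp\alpha(\mathbf t;A^\flat,Z).\tag{3.1}$$
Choose $\lambda_k\in E'$ with $\|\lambda_k\|\le1$ and $\lambda_k(\phi_kf)=t_k$. Define $U:Z\to B$ and $R:B\to Z$ by
$$Uz=\sum_{t_k\ne0}z_k\,\frac{\phi_kf}{t_k},\qquad Rb=\big(\lambda_k(h_kb)\big)_k.$$
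By (2.1), their norms are bounded independently of $f$. Since $(I\otimes U)\mathbf t=\mathbf u(f)$, we get $\lesssim$ in (3.1).

For $\kappa\in\{0,1\}^d$, let $P_\kappa$ be the coordinate projection onto $\kappa+2\mathbb Z^d$. It is contractive on $Z$. On $A^\flat$ it corresponds to multiplication by the smooth periodic function $\sum_{k\in\kappa+2\mathbb Z^d}\phi_k$, so it is bounded by (P1). If $k\equiv l \pmod{2\mathbb Z^d}$, then $h_l\phi_k=\delta_{kl}\phi_k$. Therefore
$$\mathbf t=\sum_{\kappa}(P_\kappa\otimes P_\kappa R)\,\mathbf u(f),$$
which gives $\gtrsim$ in (3.1). ∎

**Proof of Corollary 2.** Since $\phi_l\psi_k=\delta_{kl}\psi_k$, we have $W(F,L^{p_1}_{\eta_1})^\flat=\ell^{p_1}_{w_F\eta_1}$. Here $w_F$ is a weight, because $w_F(x+y)\le\|T_y\|_{F\to F}\,w_F(x)$. Weights can be removed from both factors by diagonal isometries.

It remains to check that $\Delta_\alpha(\ell^{p_1},\ell^{p_2})=\ell^{r_\alpha}$. This is classical (see [H]), and we recall the proof. By Hölder's inequality and its converse,
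$$\varepsilon(\mathbf t)=\sup\Big\{\Big|\sum t_kx_ky_k\Big|:\|x\|_{p_1'}\le1,\ \|y\|_{p_2'}\le1\Big\}=\|t\|_{r_\varepsilon}.$$
Pointwise multiplication $\ell^{p_1}\times\ell^{p_2}\to\ell^{r_\pi}$ is contractive, so $\|t\|_{r_\pi}\le\pi(\mathbf t)$. If $r_\pi=1$, the reverse inequality is the triangle inequality. Otherwise factor $t=xy$ with $\|x\|_{p_1}\|y\|_{p_2}=\|t\|_{r_\pi}$. With independent random signs $\sigma_k$,
$$\mathbf t=\mathbb E\Big(\sum\sigma_kx_ke_k\Big)\otimes\Big(\sum\sigma_ky_ke_k\Big),$$
so $\pi(\mathbf t)\le\|t\|_{r_\pi}$.

For the last assertion, testing on $\sum c_k\psi_k/\|\psi_k\|_E$ shows that $W(E,Z_1)=W(E,Z_2)$ forces $Z_1=Z_2$. Two weighted $\ell^r$ spaces coincide only if their weights are equivalent and their exponents agree. ∎

**Example.** Let $\mathcal Q_s$ be the Shubin–Sobolev space and $v_s(x)=(1+|x|)^s$. We have $\mathcal Q_s=\mathcal F\mathcal Q_s=W(\mathcal Q_s,L^2)$. The last identity follows from $\mathcal Q_s=L^2_{v_s}\cap H^s$ for $s\ge0$, and by duality for $s<0$. Also $w_{\mathcal Q_s}\asymp v_s$. Hence, for all real $s,t$,
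$$\mathcal M[\mathcal Q_s\hat\otimes_\pi\mathcal Q_t]=W(\mathcal Q_t,L^1_{v_s}),\qquad \mathcal M[\mathcal Q_s\hat\otimes_\varepsilon\mathcal Q_t]=W(\mathcal Q_t,L^\infty_{v_s}).$$
For $s=t\ne0$, [FPP, Corollary 6.7] gave only one-sided inclusions for the first space.

## 4. A matrix model for $\mathcal M^\alpha_{p,q}$

We apply Proposition 6 with $A=L^p$, $A^\flat=\ell^p$ and $B=\mathcal FL^q$, normed by $\|\hat b\|_q$. Let $G_q$ be the completion of the finite matrices under $\|\cdot\|_{G_q}$.

Let $a^{(k)}$ be the matrix obtained from $a$ by keeping row $k$ and setting the other rows to zero. Define $\Gamma^\alpha_{p,q}$ as the completion of the finite matrices under
$$\|a\|_{\Gamma^\alpha_{p,q}}=\alpha\Big(\sum_ke_k\otimes a^{(k)};\,\ell^p,G_q\Big).$$
Row multipliers can be applied to the factor $\ell^p$, and column multipliers to the factor $G_q$. Hence
$$\|(x_ky_ja_{kj})\|_{\Gamma^\alpha_{p,q}}\le\|x\|_\infty\|y\|_\infty\|a\|_{\Gamma^\alpha_{p,q}}.\tag{4.1}$$
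In particular, restrictions to finite rectangles $K\times J$ are contractions converging strongly to the identity. So elements of $\Gamma^\alpha_{p,q}$ are determined by their entries. Each matrix unit $e_{kj}$ has norm $1$.

For $\theta\in\mathbb T^d$, let $\rho_\theta$ multiply the $k$-th coordinate, or the $k$-th row, by $e^{2\pi ik\theta}$. It is isometric on $\ell^p$ and on $G_q$. Therefore
$$\mathsf D=\int_{\mathbb T^d}\rho_\theta\otimes\rho_{-\theta}\,d\theta$$
is a contraction on $\ell^p\hat\otimes_\alpha G_q$, and $\mathsf D(e_k\otimes x)=e_k\otimes x^{(k)}$.

For $\gamma\in\mathcal D((-1,1)^d)$ and $\beta>0$ put
$$C^\beta_\gamma f=\big(\widehat{\gamma_kf}(\beta j)\big)_{k,j},\qquad S^\beta_\gamma a=\sum_{k,j}a_{kj}M_{\beta j}\gamma_k .$$

**Proposition 7.** The maps $C^\beta_\phi:\mathcal M^\alpha_{p,q}\to\Gamma^\alpha_{p,q}$ and $S^\beta_\gamma:\Gamma^\alpha_{p,q}\to\mathcal M^\alpha_{p,q}$ are bounded. With $\vartheta=3^d\phi(3\,\cdot)$,
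$$2^{-d}S^{1/2}_hC^{1/2}_\phi=I,\qquad C^3_\phi S^3_\vartheta=I.\tag{4.2}$$
Consequently, the norm of $\Gamma^\alpha_{p,q}$ describes $\mathcal M^\alpha_{p,q}$, and each of these spaces is isomorphic to a complemented subspace of the other.

*Proof.* We first show that $S^\beta_\gamma:G_q\to\mathcal FL^q$ and $C^\beta_\gamma:\mathcal FL^q\to G_q$ are bounded. Let $a$ be finite, put $P_j(\xi)=\sum_ka_{kj}e^{-2\pi ik\xi}$, and let $b\in\mathcal D$. Direct computation and Poisson summation give
$$\widehat{S^\beta_\gamma a}(\xi)=\sum_j(\hat\gamma P_j)(\xi-\beta j),$$
$$\sum_k(C^\beta_\gamma b)_{kj}e^{-2\pi ik\xi}=\sum_{n\in\mathbb Z^d}\hat\gamma(n-\xi)\,\hat b(\beta j+\xi-n).$$
The periodisation of $|\hat\gamma|$ over any lattice is bounded. This settles $q=\infty$. For $q<\infty$, Hölder's inequality gives
$$\|\widehat{S^\beta_\gamma a}\|_q^q\lesssim\sum_j\int_{\mathbb R^d}|\hat\gamma||P_j|^q\lesssim\|a\|_{G_q}^q,$$
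$$\|C^\beta_\gamma b\|_{G_q}^q\lesssim\sum_j\int_{\mathbb R^d}|\hat\gamma(-\zeta)||\hat b(\beta j+\zeta)|^q\,d\zeta\lesssim\|\hat b\|_q^q.$$

Now let $\tau_ne_k=e_{k+n}$. For $f\in\mathcal D$ and finite $a$,
$$\sum_ke_k\otimes(C^\beta_\phi f)^{(k)}=\mathsf D\,(I\otimes C^\beta_h)\,\mathbf u(f),$$
$$\mathbf u(S^\beta_\gamma a)=\sum_{|n|_\infty\le1}(\tau_n\otimes S^\beta_{\phi_n\gamma})\sum_le_l\otimes a^{(l)}.$$
The first identity uses $h_k\phi_k=\phi_k$. The second uses $\phi_{l+n}\gamma_l=T_l(\phi_n\gamma)$, which vanishes for $|n|_\infty\ge2$. Proposition 6 and density give the asserted boundedness. The extension of $C^\beta_\phi$ is given by the same formula, since its entries are continuous on $\mathcal S'$.

Expand $\phi_kf$ in a Fourier series on $k+[-1,1]^d$, multiply by $h_k$ and sum over $k$. This proves the first identity of (4.2), with convergence in $\mathcal D'$, for every $f\in\mathcal S'$. If $C^{1/2}_\phi f\in\Gamma^\alpha_{p,q}$, the rectangular partial sums also converge in $\mathcal M^\alpha_{p,q}$, so $f\in\mathcal M^\alpha_{p,q}$. Note that $(C^{1/2}_\phi f)_{kj}=V_\phi f(k,j/2)$.

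The second identity follows from $\phi_l\vartheta_k=\delta_{kl}\vartheta_k$ and $\hat\vartheta(3n)=\hat\phi(n)=\delta_{n0}$. ∎

**Lemma 8.** On finite matrices, $\|\cdot\|_{\Gamma^\varepsilon_{p',q'}}=N$ and $\|\cdot\|_{\Gamma^\pi_{p,q}}=N^*$. These norms are dual to each other on every finite rectangle.

*Proof.* The first equality is the definition of the injective norm, since $\sum_kc_ka^{(k)}=c\cdot a$.

Let $b$ be finite. By Parseval's formula and $L^q$–$L^{q'}$ duality, the bilinear form $(c,x)\mapsto\langle c\cdot x,b\rangle$ on $\ell^p\times G_q$ has norm $N(b)$. Its value on $\sum e_k\otimes a^{(k)}$ is $\langle a,b\rangle$. Thus
$$|\langle a,b\rangle|\le\|a\|_{\Gamma^\pi_{p,q}}N(b).$$
Conversely, for finite $c$ and $x$,
$$\|c\cdot x\|_{\Gamma^\pi_{p,q}}=\pi(\mathsf D(c\otimes x))\le\|c\|_p\|x\|_{G_q}.$$
Hence $N(b)$ is the norm of $b$ as a functional on $\Gamma^\pi_{p,q}$. By (4.1), it can be computed on any finite rectangle supporting $b$. Finite-dimensional duality finishes the proof. ∎

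## 5. Proof of Theorem 3

The first assertion follows from Proposition 7 and Lemma 8.

Classical Gabor theory [G, Theorems 12.2.3 and 12.2.4] shows that $C^{1/2}_\phi$ and $S^{1/2}_h$ are bounded between $M^{s,t}$ and $\ell^t_j\ell^s_k$. After a Fourier transform, it shows the same for $W(\mathcal FL^t,L^s)=\mathcal FM^{t,s}$ and $\ell^s_k\ell^t_j$. By the first identity in (4.2), these mixed norms describe those spaces. Interpolating the two operators, complex interpolation norms of the mixed norms describe the corresponding interpolation spaces. So it suffices to compute $N$ and $N^*$ on finite matrices.

**Case (I).** Let $m=\min(q,q')$. A trigonometric polynomial satisfies $\|P\|_{L^{q'}}\le\|\hat P\|_{\ell^m}$. This is Hausdorff–Young if $q'\ge2$, and follows from Parseval if $q'\le2$. Since $p\le m\le q'$, Minkowski's inequality gives
$$\|c\cdot b\|_{G_{q'}}\le\|c\cdot b\|_{\ell^{q'}_j\ell^m_k}\le\|c\cdot b\|_{\ell^m_k\ell^{q'}_j}\le\|c\|_p\|b\|_{\ell^\infty_k\ell^{q'}_j}.$$
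Taking $c=e_k$ gives the reverse bound for $N$. So $N$ is the norm of $\ell^\infty_k\ell^{q'}_j$, and $N^*$ is that of $\ell^1_k\ell^q_j$.

**Case (II).** Here $q'=\infty$. Interchanging suprema shows that $N$ is the norm of $\ell^\infty_j\ell^{p'}_k$. So $N^*$ is that of $\ell^1_j\ell^p_k$.

In the two remaining cases $q'\le2$, and then
$$N(b)\asymp\widetilde N(b):=\sup_{\|c\|_p\le1}\|c\cdot b\|_{\ell^{q'}_j\ell^2_k}.\tag{5.1}$$
Indeed, $N\le\widetilde N$ by Parseval. Conversely, Khintchine's inequality gives, for $\|c\|_p\le1$,
$$\|c\cdot b\|^{q'}_{\ell^{q'}_j\ell^2_k}\lesssim\mathbb E\|(\sigma c)\cdot b\|_{G_{q'}}^{q'}\le N(b)^{q'}.$$

**Case (III).** For $p=\infty$, $\widetilde N$ is the norm of $\ell^{q'}_j\ell^2_k$, and we are done. For $2\le p<\infty$ put
$$X_0=\ell^{q/p'}_j\ell^{2/p'}_k,\qquad X_1=\ell^1_k\ell^\infty_j.$$
All exponents are at least $1$, because $p'\le2\le q$.

Work first on a finite rectangle. By Calderón's theorem [C], the unit ball of $[X_0,X_1]_{1/p}$ consists of the matrices $a$ such that
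$$|a|\le|y|^{1/p'}|z|^{1/p}\quad\text{for some }\|y\|_{X_0}\le1,\ \|z\|_{X_1}\le1.$$
This is the same as the set of $a$ such that
$$|a|\le|c\cdot x|\quad\text{for some }\|c\|_p\le1,\ \|x\|_{\ell^q_j\ell^2_k}\le1.$$
In one direction take $x=|y|^{1/p'}$ and $c_k=\max_j|z_{kj}|^{1/p}$. In the other take $y=|x|^{p'}$ and $z_{kj}=|c_k|^p$.

The supremum of $|\langle a,b\rangle|$ over this set is $\widetilde N(b)$. Hence $\widetilde N^*$ is the norm of $[X_0,X_1]_{1/p}$. By the duality theorem [C], $\widetilde N$ is the norm of
$$\big[\ell^{(q/p')'}_j\ell^{(2/p')'}_k,\ \ell^\infty_k\ell^1_j\big]_{1/p}.$$

On all four endpoint spaces, restrictions to rectangles are contractions converging strongly to the identity. So the interpolation norm of a finite matrix can be computed on a rectangle, and finite matrices are dense in both interpolation spaces. This proves (III).

**Case (IV).** Put
$$H(b)=\sup_{\|c\|_p\le1}\|c\cdot b\|_{\ell^{q'}_j\ell^\infty_k}.$$
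Clearly $H\le\widetilde N$. We show that $\widetilde N\lesssim H$. Comparisons of this kind belong to Nikishin–Pisier factorisation theory [P2]; here is a direct proof.

Fix $c$ with $\|c\|_p\le1$. Let $x_n(j)$ be the $n$-th largest of the numbers $|c_kb_{kj}|$, $k\in\mathbb Z^d$. Let $\zeta_k$ be independent $\{0,1\}$-valued random variables with mean $1/n$. For each $j$,
$$\mathbb P\big(\max_k\zeta_k|c_kb_{kj}|\ge x_n(j)\big)\ge1-(1-1/n)^n\ge\tfrac12 .$$
Using $q'<p$ and Jensen's inequality, we get
$$\tfrac12\|x_n\|_{q'}^{q'}\le\mathbb E\|(\zeta c)\cdot b\|_{\ell^{q'}_j\ell^\infty_k}^{q'}\le H(b)^{q'}\,\mathbb E\|\zeta c\|_p^{q'}\le H(b)^{q'}n^{-q'/p}.$$
By monotonicity, $(\sum_nx_n(j)^2)^{1/2}\le\sum_{m\ge0}2^{m/2}x_{2^m}(j)$. Therefore
$$\|c\cdot b\|_{\ell^{q'}_j\ell^2_k}\le2H(b)\sum_{m\ge0}2^{m(1/2-1/p)}\lesssim H(b),$$
because $p<2$. With (5.1), this gives $N\asymp H$.

Choose a maximising row in each column, and then apply Hölder's inequality and its converse with $1/r'=1/q'-1/p$. This gives
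$$H(b)=\sup_{(J_k)}\sup_{\|c\|_p\le1}\Big(\sum_k|c_k|^{q'}\sum_{j\in J_k}|b_{kj}|^{q'}\Big)^{1/q'}=\sup_{(J_k)}\Big(\sum_k\Big(\sum_{j\in J_k}|b_{kj}|^{q'}\Big)^{r'/q'}\Big)^{1/r'},$$
which is the second norm in (IV).

Equivalently, $H(b)$ is the supremum of $|\langle a,b\rangle|$ over thin $a$ with $\|a\|_{\ell^r_k\ell^q_j}\le1$. On a finite rectangle these matrices form a compact balanced set. By the bipolar theorem, its convex hull is the unit ball of $H^*$. So $H^*$ is the first norm in (IV). ∎

## 6. Proof of Theorem 4

Let $\Gamma$ be the matrix space corresponding to $\mathcal X$, with norm $N^*$ or $N$. Put $K=\{1,\dots,n\}\times\{0\}^{d-1}$.

The Dirichlet kernel $\sum_{k\in K}e^{-2\pi ik\xi}$ has modulus $\gtrsim n$ on a set of measure $\gtrsim1/n$. Taking $c=n^{-1/p}1_K$, we get for every finite nonempty $J$
$$N(1_{K\times J})\gtrsim|J|^{1/q'}n^{1/q-1/p}.\tag{6.1}$$

### Part (a)

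If $p\le\min(q,q')$, apply Theorem 3(I). If $q=2$, apply Theorem 1 with $L^2=\mathcal FW(L^2,\ell^2)$.

Conversely, suppose $\mathcal X=W(E,Z)$. Put $\vartheta_{kj}=M_{3j}\vartheta_k$. Proposition 7 gives $\|\sum a_{kj}\vartheta_{kj}\|_{\mathcal X}\asymp\|a\|_\Gamma$. Since $\phi_l\vartheta_{kj}=\delta_{kl}\vartheta_{kj}$, applying this to a matrix unit gives
$$\|\vartheta_{kj}\|_E\,\|e_k\|_Z\asymp1$$
uniformly in $k$ and $j$. Hence, for every map $k\mapsto j(k)$ and every finite sequence $t$,
$$\Big\|\sum_kt_ke_{k,j(k)}\Big\|_\Gamma\asymp\big\|(t_k/\|e_k\|_Z)_k\big\|_Z.$$
The right side does not depend on the map. In particular,
$$\Big\|\sum_kt_ke_{k0}\Big\|_\Gamma\asymp\Big\|\sum_kt_ke_{kk}\Big\|_\Gamma.\tag{6.2}$$

By (4.1), the projection onto column $0$ is contractive. So is the projection onto the diagonal, since it is the average of $a\mapsto(\sigma_k\sigma_ja_{kj})$. Therefore (6.2) passes to the dual norm, and for either choice of $\mathcal X$ it holds for $N$.

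Take $t=1_K$. From the definition of $N$,
$$N\Big(\sum_{k\in K}e_{kk}\Big)=\sup_{\|c\|_p\le1}\|c1_K\|_{q'}=n^{(1/q'-1/p)_+}.$$

- If $q<2$ and $p>q$, then $N(1_{K\times\{0\}})\gtrsim n^{1/q-1/p}$ by (6.1), and $1/q-1/p>(1/q'-1/p)_+$.
- If $q>2$ and $p>q'$, then $N(1_{K\times\{0\}})\le n^{(1/2-1/p)_+}$ by Parseval, and $(1/2-1/p)_+<1/q'-1/p$.

Both cases contradict (6.2) as $n\to\infty$. ∎

### Part (b)

Outside (V), Section 5 shows that the norm of $\Gamma$ is equivalent to a lattice norm. By Proposition 7, $\mathcal X$ is isomorphic to a complemented subspace of $\Gamma$.

For the converse we use the method of Gordon–Lewis [GL], Pisier [P1] and Schütt [S]. Let $L$ be a Banach lattice, and let $x_{kj}\in L$ and $y_{kj}\in L^*$ be finite families. With independent random signs $\sigma_k,\sigma'_j$, we have
$$\sum_{k,j}|y_{kj}(x_{kj})|\lesssim\mathbb E\Big\|\sum\sigma_k\sigma'_jx_{kj}\Big\|_L\cdot\mathbb E\Big\|\sum\sigma_k\sigma'_jy_{kj}\Big\|_{L^*}.\tag{6.3}$$
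To see this for a real lattice, note that by [LT, Proposition 1.d.2] the left side is at most
$$\Big\|\Big(\sum|x_{kj}|^2\Big)^{1/2}\Big\|_L\,\Big\|\Big(\sum|y_{kj}|^2\Big)^{1/2}\Big\|_{L^*}.$$
The double Khintchine inequality $(\sum|t_{kj}|^2)^{1/2}\lesssim\mathbb E|\sum\sigma_k\sigma'_jt_{kj}|$ holds for scalars. By the homogeneous functional calculus [LT, Theorem 1.d.1], it holds in $L$ and in $L^*$. Taking norms gives (6.3). For a complex lattice, split $x_{kj}$ and $y_{kj}$ into real and imaginary parts.

Now suppose that $\mathcal X$ is isomorphic to a complemented subspace of $L$. By Proposition 7, so is $\Gamma$. Choose bounded maps $\iota:\Gamma\to L$ and $Q:L\to\Gamma$ with $Q\iota=I$. For finite matrices $a,b$, apply (6.3) to
$$x_{kj}=a_{kj}\,\iota e_{kj},\qquad y_{kj}=b_{kj}\,Q^*e_{kj}^*,$$
where $e^*_{kj}$ are the coordinate functionals. By (4.1), row and column sign changes are isometries of $\Gamma$ and $\Gamma^*$. Hence
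$$\sum|a_{kj}b_{kj}|\lesssim\|a\|_\Gamma\|b\|_{\Gamma^*}.$$
By Lemma 8, the two norms on the right are $N$ and $N^*$ in some order. In either order we obtain
$$N(|b|)\lesssim N(b)\quad\text{for all finite }b.\tag{6.4}$$

Let $(p,q)$ be in (V). Choose $J\subset\mathbb Z^d$ with $|J|=2^n$. Let $b$ be the matrix on $K\times J$ whose columns run through all of $\{\pm1\}^K$. Since $q'<\infty$, Khintchine's inequality gives
$$\|c\cdot b\|_{G_{q'}}^{q'}=2^n\int_{\mathbb T^d}\mathbb E\Big|\sum_{k\in K}\sigma_kc_ke^{-2\pi ik\xi}\Big|^{q'}d\xi\lesssim2^n\|c1_K\|_2^{q'}.$$
Thus $N(b)\lesssim2^{n/q'}n^{(1/2-1/p)_+}$. On the other hand $|b|=1_{K\times J}$, so (6.1) gives
$$\frac{N(|b|)}{N(b)}\gtrsim n^{1/q-\max(1/2,\,1/p)}.$$
The exponent is positive in (V), which contradicts (6.4). ∎

**Remark.** Let $2<s<\infty$, and let $\Lambda\subset\mathbb Z^d$ be finite. By Proposition 7 and Lemma 8, uniformly in $\Lambda$,
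$$\Big\|\sum_{k\in\Lambda}\vartheta_k\Big\|_{\mathcal M[L^2\hat\otimes_\varepsilon L^s]}\asymp\sup_{\|c\|_2\le1}\Big\|\sum_{k\in\Lambda}c_ke^{-2\pi ik\xi}\Big\|_{L^s(\mathbb T^d)}.$$
The right side is Rudin's $\Lambda(s)$ constant of the set $\Lambda$. So computing the norms in region (V) includes computing the $\Lambda(s)$ constants of all finite sets.

## 7. Every TMIB space is a modulation space

The following answers the question in [FPP, Remark 6.11].

**Proposition 9.** For every TMIB space $E$ on $\mathbb R^d$ there is a TMIB space $X$ on $\mathbb R^{2d}$ with $\mathcal M[X]=E$.

*Proof.* We use the standard factorisation $V_gf=\mathcal U(f\otimes\bar g)$ [G, Section 3.1], where
$$\mathcal U\Phi(x,\xi)=\int\Phi(t,t-x)e^{-2\pi it\xi}\,dt.$$
The operator $\mathcal U$ is an invertible linear change of variables followed by a partial Fourier transform. It is therefore an automorphism of $\mathcal S(\mathbb R^{2d})$ and of $\mathcal S'(\mathbb R^{2d})$. It conjugates time-frequency shifts into unimodular multiples of time-frequency shifts, changing the parameters by an invertible linear map.

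Hence $X=\mathcal U(E\hat\otimes_\pi L^2)$, with the transported norm, is a TMIB space. For $f\in\mathcal D$ we have $\|V_gf\|_X=\|g\|_2\|f\|_E$. Now (P2) and (P3) give $\mathcal M[X]=E$. ∎
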